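\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{example}{\begin{Example}\rm}{\end{Example}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Vect}{Vect}
\begin{document}
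\begin{center}
{\Large\bf Continuity of multilinear maps on direct sums,\\[2mm]
tensor algebras and enveloping algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
We replace Gl\"ockner's sufficient criterion for the continuity of bilinear maps on countable direct sums by a necessary and sufficient one. It holds for multilinear maps between arbitrary topological vector spaces, and countability cannot be omitted. We then remove local convexity from his theorem on tensor algebras and extend it to enveloping algebras: with their canonical topologies, these are topological algebras exactly when the underlying space has the countable neighbourhood property. We also determine the locally convex Lie algebras whose enveloping algebra admits \emph{some} compatible locally convex algebra topology. Finally, we construct a metabelian Fr\'echet--Lie algebra without a faithful locally convex module. The last two results answer questions of K.-H. Neeb.
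\end{abstract}
{\footnotesize {\em Classification}: 46M05 (Primary); 17B35, 17B65, 46A13, 46A16, 46H05.}\\[6mm]
{\bf Introduction and statement of results}\\[2mm]
Let $\beta\colon\bigoplus_{i\in\N}E_i\times\bigoplus_{j\in\N}F_j\to H$ be a bilinear map between topological vector spaces. By a theorem of Gl\"ockner \cite[Theorem~A]{Glo}, the following condition forces $\beta$ to be continuous: whichever $0$-neighbourhoods $W_{i,j}\sub H$ are prescribed, one can find $0$-neighbourhoods $U_i,R_{i,j}\sub E_i$ and $V_j,S_{i,j}\sub F_j$ with
\begin{equation}\label{old}
\beta(U_i\times S_{i,j})\sub W_{i,j}\;\mbox{ if $i<j$},\qquad
\beta(R_{i,j}\times V_j)\sub W_{i,j}\;\mbox{ if $i\geq j$.}
\end{equation}
This condition is not necessary, even if $H$ and all summands are Fr\'echet spaces \cite[Example~2.1]{Glo}. The related `product estimates' of \cite{BaG} and \cite{PRA} lead to exact results for convolution maps, but are also stronger than continuity in general.

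Our first result is an exact criterion. Let $n\geq2$, let $E^k=\bigoplus_{i\in\N}E^k_i$ be a direct sum of topological vector spaces for $k=1,\ldots,n$, and let
\[
\beta\colon E^1\times\cdots\times E^n\to H
\]
be an $n$-linear map to a topological vector space. A \emph{slice} of $\beta$ is a restriction in which one factor $E^k$ is replaced by one of its summands $E^k_m$, the other factors being kept. Using terminology from Turpin's theory \cite{Tu1}, we call $H$ \emph{galbed} if for each $0$-neighbourhood $W\sub H$ there are a $0$-neighbourhood $V$ and numbers $a_1,a_2,\ldots>0$ with $a_1V+\cdots+a_rV\sub W$ for all $r$. Locally convex spaces and locally bounded spaces are galbed; $L^0[0,1]$ is not.\\[3mm]
{\bf Theorem A.} {\em
\begin{itemize}
\item[\rm(a)] $\beta$ is continuous if and only if all of its slices are continuous.
\item[\rm(b)] If $H$ is galbed, then $\beta$ is continuous if and only if, for each $0$-neighbourhood $W\sub H$, there are $0$-neighbourhoods $U^k_{i,m}\sub E^k_i$ for $m\leq i$ such that
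\begin{equation}\label{new}
\beta(U^1_{i_1,m}\times\cdots\times U^n_{i_n,m})\sub W\quad\mbox{whenever }\,m=\min\{i_1,\ldots,i_n\}.
\end{equation}
\item[\rm(c)] If $H$ is not galbed, then some discontinuous bilinear map with values in~$H$ satisfies the condition in {\rm(b)}.
\end{itemize}}
\noindent
For $n=2$, the condition in (b) is (\ref{old}) for \emph{constant} double sequences $W_{i,j}=W$. Thus the weakened hypothesis characterizes continuity precisely for galbed ranges. The restriction on the index sets is sharp as well: for bilinear maps, (a) holds in general if and only if both index sets are countable or one is finite (see Proposition~\ref{uncount}).

Next, we consider tensor algebras. For a topological vector space $E$, let $T^j_\nu(E)$ be the $j$-th tensor power with the finest vector topology for which the canonical map $E^j\to T^j_\nu(E)$ is continuous, and put $T_\nu(E):=\bigoplus_{j\in\N_0}T^j_\nu(E)$. For locally convex $E$, projective tensor powers give $T_\pi(E)$ in the same way. If $\cg$ is a topological Lie algebra, we write $\cU_\nu(\cg)$ and $\cU_\pi(\cg)$ for its enveloping algebra $\cU(\cg)$ with the corresponding quotient topologies.

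The space $E$ has the \emph{countable neighbourhood property} (cnp) if for each sequence of $0$-neighbourhoods $U_n$ there are a $0$-neighbourhood $U$ and numbers $\delta_n>0$ with $\delta_nU\sub U_n$ for all $n$ (cf.\ \cite{Bon}). For locally convex spaces this is the countable upper bound condition of \cite{Glo}, and \cite[Theorem~B]{Glo} states that it holds if and only if $T_\pi(E)$ is a topological algebra. We prove:\\[3mm]
{\bf Theorem B.} {\em For every topological vector space $E$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $E$ has the cnp.
\item[\rm(b)] $T_\nu(E)$ is a topological algebra.
\item[\rm(c)] The multiplication $E\times T^2_\nu(E)\to T^3_\nu(E)$ is continuous.
\end{itemize}
If $E=\cg$ is a topological Lie algebra, they are equivalent to {\rm(d)}, and for locally convex $\cg$ also to {\rm(e)}:
\begin{itemize}
\item[\rm(d)] $\cU_\nu(\cg)$ is a topological algebra.
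\item[\rm(e)] $\cU_\pi(\cg)$ is a topological algebra.
\end{itemize}}
\noindent
Previously, (b) was known for $k_\omega$-spaces \cite[Proposition~5.8]{Glo}, and the implication (a)$\Rightarrow$(e) was noted in \cite{Glo}. Condition (c) was shown in \cite{Ten} to hold for locally bounded spaces and to fail for $\R^\N$. Theorem~B requires no continuous linear functionals on $E$. With the zero bracket, it also covers symmetric algebras.

The question on $T_\pi(E)$ comes from Neeb's Problem~VIII.5 in \cite{Nee}, which starts by asking for a natural algebra topology on $\cU(\cg)$. If the cnp fails, a topology coarser than that of $\cU_\pi(\cg)$ may still work. We determine when this happens. Abbreviate $[x_1]:=x_1$ and $[x_1,\ldots,x_n]:=[x_1,[x_2,\ldots,x_n]]$.\\[3mm]
{\bf Theorem C.} {\em For a Hausdorff locally convex Lie algebra $\cg$, the following conditions are equivalent:
\begin{itemize}
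\item[\rm(a)] $\cU(\cg)$ admits a Hausdorff locally convex algebra topology which induces the given topology on $\cg$.
\item[\rm(b)] As a topological Lie algebra, $\cg$ embeds in an associative locally convex algebra.
\item[\rm(c)] For each continuous seminorm $p$ on $\cg$, there are continuous seminorms $q_1,q_2,\ldots$ on $\cg$ such that
\[
p([x_1,\ldots,x_n])\leq q_{\sigma(1)}(x_1)\cdots q_{\sigma(n)}(x_n)
\]
for all $n\in\N$, all $x_1,\ldots,x_n\in\cg$ and all permutations $\sigma$ of $\{1,\ldots,n\}$.
\end{itemize}
In this case, the topology in {\rm(a)} can be chosen so that every continuous Lie algebra homomorphism from $\cg$ to an associative locally convex algebra extends to a continuous algebra homomorphism on $\cU(\cg)$.}\\[3mm]
The closest earlier result is due to Esposito, Stapor and Waldmann \cite{ESW}, who obtained (a) for asymptotic estimate Lie algebras. These satisfy (c) with $q_1=q_2=\cdots$, which is more than is needed (Example~\ref{arens}). On the other hand, the conditions fail for the Lie algebra of vector fields on the circle, and giving up local convexity does not help there (Proposition~\ref{vect}).

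If (a) holds, then $\cU(\cg)$ is a faithful topological $\cg$-module. Neeb also asked whether every locally convex Lie algebra has at least some faithful topological module \cite[Problem~VIII.6\,(a)]{Nee}. Nilpotent Lie algebras were treated by I. and D. Belti\c{t}\u{a} \cite{BaB}. A Banach--Lie algebra need not have a faithful Banach module \cite{EaS}, but it always acts faithfully on $\cU_\pi(\cg)$. We show that, in the category of locally convex spaces, the answer is negative.\\[3mm]
{\bf Theorem D.} {\em There is a separable, metabelian Fr\'echet--Lie algebra $\cg$ with a central element $z\neq0$ which acts as zero on every Hausdorff locally convex topological $\cg$-module.}\\[3mm]
We do not know whether faithful modules always exist if they are allowed to be non-locally convex.

\section{Notational conventions}
The ground field is $\K\in\{\R,\C\}$. Spaces are Hausdorff only when we say so. Products in topological algebras, brackets in topological Lie algebras and actions $\cg\times M\to M$ on topological modules are jointly continuous; this applies in particular to locally convex algebras and Lie algebras. Associative algebras are assumed unital, as a unit can be adjoined. We freely use that a multilinear map is continuous once it is continuous at the origin \cite[Chapter~I, \S1, no.\,6, Proposition~5]{Bou}.

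If $(A_i)_{i\in I}$ is a countable family of sets containing $0$, then $\sum_{i\in I}A_i$ denotes the union of the sums $\sum_{i\in\Phi}A_i$ over finite sets $\Phi\sub I$. Every $0$-neighbourhood contains a set $\sum_{i\in I}W_i$ with balanced $0$-neighbourhoods $W_i$.

A countable direct sum $\bigoplus_iE_i$ carries the box topology, whose basic $0$-neighbourhoods are the boxes $\bigoplus_iU_i:=\sum_iU_i$ with $0$-neighbourhoods $U_i\sub E_i$. It is the finest vector topology making all inclusions continuous, and for locally convex summands it is the locally convex direct sum topology.

The following fact is standard (see \cite{Bis} for $n=2$).

\begin{la}\label{num}
If $I$ is countable and $a_{i_1,\ldots,i_n}>0$ for $i_1,\ldots,i_n\in I$, then there are $c_i>0$ such that always $c_{i_1}\cdots c_{i_n}\leq a_{i_1,\ldots,i_n}$.
\end{la}
\begin{proof}
Assume $I\sub\N$, and let $c_i$ be the minimum of $1$ and the finitely many numbers $a_{i_1,\ldots,i_n}$ with $\max\{i_1,\ldots,i_n\}=i$.
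\end{proof}

\section{Multilinear maps on direct sums}
We prove Theorem~A first, and then examine its scope. The argument in \cite{Glo} separates the terms with $i<j$ from those with $i\geq j$ and estimates each term on its own. We group the terms by their least index and estimate a whole group at once.\\[2.5mm]
{\bf Proof of Theorem A.}
(a) Only sufficiency needs a proof. Given a $0$-neighbourhood $W\sub H$, choose $0$-neighbourhoods $W_{k,m}$ for $k\leq n$ and $m\in\N$ with $\sum_{k,m}W_{k,m}\sub W$. As the slices are continuous, there are boxes $B^l_{k,m}=\bigoplus_iV^l_{i,k,m}$ in $E^l$, for $l=1,\ldots,n$, such that
\begin{equation}\label{slice}
\beta(x^1,\ldots,x^n)\in W_{k,m}\quad\mbox{if $x^l\in B^l_{k,m}$ for all $l$ and $x^k\in E^k_m$.}
\end{equation}
The finite intersection
\[
V^l_i:=\bigcap_{k=1}^n\bigcap_{m=1}^iV^l_{i,k,m}
\]
is a $0$-neighbourhood in $E^l_i$. Let $x^l=(x^l_i)_i\in\bigoplus_iV^l_i$ for each $l$. Put $x^l_{\geq m}:=\sum_{i\geq m}x^l_i$ and $x^l_{>m}:=\sum_{i>m}x^l_i$. Then $x^l_m$, $x^l_{\geq m}$ and $x^l_{>m}$ belong to $B^l_{k,m}$ for all $k$ and $m$. Sort the tuples $(i_1,\ldots,i_n)$ by their minimum $m$ and by the first position $k$ at which it is attained. This gives the finite expansion
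\[
\beta(x^1,\ldots,x^n)=\sum_{m\in\N}\sum_{k=1}^n
\beta(x^1_{>m},\ldots,x^{k-1}_{>m},x^k_m,x^{k+1}_{\geq m},\ldots,x^n_{\geq m}).
\]
By (\ref{slice}), the term indexed by $(k,m)$ lies in $W_{k,m}$. Hence $\beta(x^1,\ldots,x^n)\in W$, and $\beta$ is continuous.

(b) A continuous $\beta$ maps a product of boxes $\bigoplus_iU^k_i$ into $W$, and we can take $U^k_{i,m}:=U^k_i$. For the converse, let $W_0\sub H$ be a $0$-neighbourhood. Since $H$ is galbed and $\N^n$ is countable, there are a balanced $0$-neighbourhood $W$ and numbers $a_{i_1,\ldots,i_n}>0$ with $\sum a_{i_1,\ldots,i_n}W\sub W_0$. Choose $U^k_{i,m}$ as in (\ref{new}) and $c_i$ as in Lemma~\ref{num}, and put $V^k_i:=c_i\bigcap_{m\leq i}U^k_{i,m}$. Then
\[
\beta(V^1_{i_1}\times\cdots\times V^n_{i_n})\sub c_{i_1}\cdots c_{i_n}W\sub a_{i_1,\ldots,i_n}W.
\]
So $\beta$ maps the product of the boxes $\bigoplus_iV^k_i$ into $W_0$.

(c) Let $E^1_1:=H^{(\N)}$ be the space of finitely supported sequences in $H$, with the topology of uniform convergence. Its basic $0$-neighbourhoods are the sets $V^{(\N)}$, for $0$-neighbourhoods $V\sub H$. Let $E^1_i:=\{0\}$ for $i>1$ and $E^2_j:=\K$ for all $j$, and define $\beta(x,t):=\sum_jt_jx_j$ for $x\in H^{(\N)}$ and $t\in E^2$. For balanced $W$, (\ref{new}) holds if $U^1_{1,1}=W^{(\N)}$ and each $U^2_{j,m}$ is the unit disc. If $\beta$ were continuous, then each $0$-neighbourhood in $H$ would contain a set
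\[
\beta\Big(V^{(\N)}\times\bigoplus_j\{t\in\K\colon|t|\leq a_j\}\Big)\supseteq\sum_ja_jV
\]
with all $a_j>0$. Thus $H$ would be galbed.\qed

\begin{rem}
Part (a) contains \cite[Theorem~A]{Glo}. Indeed, assume (\ref{old}) with $\sum_{i,j}W_{i,j}\sub W$, and fix $i$. Put $U:=U_i\cap\bigcap_{j\leq i}R_{i,j}$. Let $S_j:=V_j$ for $j\leq i$ and $S_j:=S_{i,j}$ for $j>i$. Then $\beta(U\times\bigoplus_jS_j)\sub W$. The slices in the other variable are handled in the same way.
\end{rem}

The criterion passes to direct limits, such as the spaces $C^\infty_c(\Omega)$.

\begin{cor}
For $k=1,\ldots,n$, let $X^k$ be the locally convex direct limit of a sequence $X^k_1\sub X^k_2\sub\cdots$. An $n$-linear map from $X^1\times\cdots\times X^n$ to a topological vector space is continuous if and only if it is continuous on $X^1\times\cdots\times X^k_m\times\cdots\times X^n$ for all $k$ and $m$.
\end{cor}
\begin{proof}
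The summation maps $\bigoplus_iX^k_i\to X^k$ are continuous open surjections, and so is their product. Apply Theorem~A\,(a) to the composition of the given map with this product.
\end{proof}

If one of the direct sums has a finite index set, then $\beta$ is a finite sum of slices composed with projections, and Theorem~A\,(a) remains true whatever the other index sets are. For bilinear maps, no further extension is possible.

\begin{prop}\label{uncount}
Let $I$ be infinite and $J$ be uncountable. Then there are Hausdorff locally convex spaces $E_i$ and $F_j$ and a discontinuous bilinear form on the product of the locally convex direct sums $\bigoplus_{i\in I}E_i$ and $\bigoplus_{j\in J}F_j$, all of whose slices are continuous.
\end{prop}
\begin{proof}
On $X:=\K^{(\N)}$, consider the norms $\|u\|_0:=\sum_r|u_r|$ and $\|u\|_1:=\sum_rr|u_r|$ and the bilinear form $b(u,v):=\sum_rru_rv_r$. Then $|b(u,v)|$ is bounded by $\|u\|_0\|v\|_1$ and by $\|u\|_1\|v\|_0$, but by no multiple of $\|u\|_0\|v\|_0$.

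Topologize $E_i:=X^{(J)}$ by the norm $p(x):=\sum_j\|x_j\|_0$ and the seminorms $p_j(x):=\|x_j\|_1$, for $j\in J$. Topologize $F_j:=X^{(I)}$ by the analogous seminorms $q$ and $q_i$, for $i\in I$. Define $\beta$ by $\beta(x,y):=b(x_j,y_i)$ for $x\in E_i$ and $y\in F_j$. For $x\in E_i$ and $y^j\in F_j$, we have
\[
|\beta(x,(y^j)_{j\in J})|\leq p(x)\sum_{j\in J}q_i(y^j).
\]
By this estimate and its mirror image, all slices are continuous.

Suppose that $|\beta(x,y)|\leq P(x)Q(y)$ for continuous seminorms $P$ and $Q$. There are finite sets $A_i\sub J$ such that $P|_{E_i}$ is bounded by a multiple of $p+\sum_{j\in A_i}p_j$, and finite sets $B_j\sub I$ such that $Q|_{F_j}$ is bounded by a multiple of $q+\sum_{i\in B_j}q_i$. Let $I_0\sub I$ be countably infinite. Pick $j\in J\setminus\bigcup_{i\in I_0}A_i$, and then $i\in I_0\setminus B_j$. Testing with $x\in E_i$ supported at $j$ and $y\in F_j$ supported at $i$, we find that $|b(u,v)|\leq C\|u\|_0\|v\|_0$ for some $C$. This is a contradiction.
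\end{proof}

\section{Tensor algebras beyond local convexity}
Let $E$ be a topological vector space. For $U\sub E$ and $j\in\N$, let $U^{\otimes j}$ be the set of elementary tensors $u_1\otimes\cdots\otimes u_j$ with all $u_a\in U$. Let $U^{\otimes0}$ be the closed unit disc in $\K$. By \cite[Proposition~1 and Remark~2]{Ten}, the sets
\begin{equation}\label{basis}
\sum_{r\in\N}U_r^{\otimes j},\qquad\mbox{with balanced $0$-neighbourhoods $U_r\sub E$,}
\end{equation}
form a basis of $0$-neighbourhoods in $T^j_\nu(E)$ for $j\in\N$.

\begin{prop}\label{suff}
If $E$ has the cnp, then $T_\nu(E)$ is a topological algebra.
\end{prop}
\begin{proof}
Put $I:=\N_0\times\N$, and write $|a|:=j$ for $a=(j,r)\in I$. Given a $0$-neighbourhood $W\sub T_\nu(E)$, choose balanced $0$-neighbourhoods $W_{a,b}$ with $\sum_{a,b\in I}W_{a,b}\sub W$. The canonical maps $E^j\to T_\nu(E)$ are continuous. Hence the cnp provides one balanced $0$-neighbourhood $U\sub E$ and numbers $\ve_{a,b}>0$ such that
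\[
\ve_{a,b}\,U^{\otimes(|a|+|b|)}\sub W_{a,b}\quad\mbox{for all $a,b\in I$.}
\]
By Lemma~\ref{num}, there are $c_a>0$ with $c_ac_b\leq\ve_{a,b}$. By (\ref{basis}), the set $V:=\sum_{a\in I}c_aU^{\otimes|a|}$ is a $0$-neighbourhood in $T_\nu(E)$. Multiplying out, we get $VV\sub\sum_{a,b}c_ac_bU^{\otimes(|a|+|b|)}\sub W$.
\end{proof}

For the converse, we have to estimate tensors from below although $E$ may have no non-zero continuous functional. We use discontinuous functionals adapted to a given representation of the tensor, in the spirit of Turpin's work on the Hausdorff property of tensor products \cite{Tu2}.

\begin{la}\label{HB}
Let $\ell$ be a linear functional on a finite-dimensional Hausdorff subspace $Y\sub E$. Let $j\in\N$, and let $\ve_r>0$ for $r\in\N$. Then there are balanced $0$-neighbourhoods $N_r\sub E$ with the following property. Whenever $F_r\sub N_r$ are sets of at most $j$ elements, almost all of them empty, $\ell$ has a linear extension $f\colon E\to\K$ such that $|f|\leq\ve_r$ on $F_r$ for all $r$.
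\end{la}
\begin{proof}
As $\ell$ is continuous, $|\ell|\leq1$ on $N\cap Y$ for some $0$-neighbourhood $N\sub E$. Choose balanced $0$-neighbourhoods $M_{r,a}$ for $r\in\N$ and $a=1,\ldots,j$ with $\sum_{r,a}M_{r,a}\sub N$, and set $N_r:=\ve_r\bigcap_aM_{r,a}$.

Given the sets $F_r$, the absolutely convex hull $C$ of $\{0\}\cup\bigcup_r\ve_r^{-1}F_r$ is contained in $\sum_{r,a}M_{r,a}\sub N$. Let $X$ be the span of $C$, and $p$ be the Minkowski functional of $C$ on $X$. Then $|\ell|\leq p$ on $X\cap Y$. By the Hahn--Banach theorem, $\ell|_{X\cap Y}$ extends to a functional $g$ on $X$ with $|g|\leq p$. Now $g$ and $\ell$ combine to a functional on $X+Y$, and any linear extension $f$ of it to $E$ is as required.
\end{proof}

The conclusion persists when the $N_r$ are made smaller. We combine the lemma with a rank argument, of the kind used in \cite{Ten} for $\R^\N$.

\begin{prop}\label{nec}
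If the multiplication $E\times T^2_\nu(E)\to T^3_\nu(E)$ is continuous, then $E$ has the cnp.
\end{prop}
\begin{proof}
If $E/\overline{\{0\}}$ is finite-dimensional, then $E$ is seminormable and has the cnp. Otherwise, pick $y_1,y_2,\ldots\in E$ which are linearly independent modulo $\overline{\{0\}}$, and put $t_n:=\sum_{a=1}^ny_a\otimes y_a$.

Let $(U_n)_{n\in\N}$ be a sequence of $0$-neighbourhoods. For each $n$, apply Lemma~\ref{HB} to the $n$ coordinate functionals on the span of $y_1,\ldots,y_n$, with $j=2$ and $\ve_r=1/n$. We obtain balanced $0$-neighbourhoods $N_{n,r}$ which work for all $n$ functionals, and may assume that $\sum_rN_{n,r}\sub U_n$. Put
\[
N_r:=\bigcap_{n=1}^rN_{n,r}\qquad\mbox{and}\qquad W:=\sum_{r\in\N}N_r^{\otimes3}.
\]
By hypothesis, there are $0$-neighbourhoods $U\sub E$ and $V\sub T^2_\nu(E)$ with $u\otimes t\in W$ for all $u\in U$ and $t\in V$. Choose $\delta_n>0$ with $\delta_nt_n\in V$. We show that $\delta_nU\sub U_n$.

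For $x\in\delta_nU$, there is a finite representation
\begin{equation}\label{rep}
x\otimes t_n=\sum_ru_r\otimes v_r\otimes w_r\quad\mbox{with $u_r,v_r,w_r\in N_r$.}
\end{equation}
Since $N_r\sub N_{n,r}$ for $r\geq n$, there are linear functionals $\phi_1,\ldots,\phi_n$ on $E$, dual to $y_1,\ldots,y_n$, such that $|\phi_a(v_r)|$ and $|\phi_a(w_r)|$ are at most $1/n$ for $r\geq n$. The equations $\sum_a\xi_a\phi_a(v_r)=0$ with $r<n$ are fewer than $n$ in number. So they have a solution $\xi\in\K^n$ with $\sum_a|\xi_a|^2=1$. Put $f:=\sum_a\xi_a\phi_a$ and $g:=\sum_a\overline{\xi_a}\phi_a$. Then $(f\otimes g)(t_n)=1$. Moreover, $f(v_r)=0$ for $r<n$ and $|f(v_r)g(w_r)|\leq1$ for $r\geq n$. Applying $\id\otimes f\otimes g$ to (\ref{rep}), we get
\[
x=\sum_{r\geq n}f(v_r)g(w_r)u_r\in\sum_{r\geq n}N_{n,r}\sub U_n,
\]
as claimed.
\end{proof}

\section{Proof of Theorem B}
Let $\cg$ be a Lie algebra and $J$ be the kernel of the canonical map from the tensor algebra $T(\cg)$ onto $\cU(\cg)$. By the Poincar\'e--Birkhoff--Witt theorem in characteristic zero, $T(\cg)$ is the direct sum of $J$ and the space of symmetric tensors \cite[Chapter~I, \S2, no.\,7]{BoL}. Let $\Pi\colon T(\cg)\to T(\cg)$ be the projection onto the symmetric tensors along $J$, and $\widetilde\Pi\colon\cU(\cg)\to T(\cg)$ be the induced map. We need only the following well-known qualitative description.

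\begin{la}\label{PBW}
For each $n\in\N$, there is an identity in $x_1,\ldots,x_n\in\cg$ of the form
\begin{equation}\label{formula}
\Pi(x_1\otimes\cdots\otimes x_n)=\frac1{n!}\sum_\sigma x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(n)}+\sum_\alpha c_\alpha L_{\alpha,1}\otimes\cdots\otimes L_{\alpha,k_\alpha}.
\end{equation}
Here $\sigma$ runs through the permutations, the second sum is finite, the $c_\alpha$ are constants and $1\leq k_\alpha<n$. Each $L_{\alpha,h}$ is a bracket $[x_{a_1},\ldots,x_{a_r}]$, and for fixed $\alpha$ these brackets together contain each variable exactly once.
\end{la}
\begin{proof}
Modulo $J$, interchanging two adjacent factors changes an elementary tensor of length $n$ by one of length $n-1$, in which these factors are replaced by their bracket. Hence the difference of $x_1\otimes\cdots\otimes x_n$ and its symmetrization is congruent to a fixed linear combination of such shorter tensors. Apply $\Pi$ and use induction on $n$. By the Jacobi identity, each Lie monomial which arises is a linear combination of brackets $[x_{a_1},\ldots,x_{a_r}]$ in the same variables.
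\end{proof}

\noindent{\bf Proof of Theorem B.}
The implication (b)$\Rightarrow$(c) is trivial, so (a), (b) and (c) are equivalent by Propositions~\ref{suff} and~\ref{nec}. Quotients of topological algebras are topological algebras, because the quotient maps are open. Thus (b) implies (d). For locally convex $\cg$, (a) implies (e) in the same way, by \cite[Theorem~B]{Glo}.

Now let $*\in\{\nu,\pi\}$, with $\cg$ locally convex if $*=\pi$, and assume that $\cU_*(\cg)$ is a topological algebra. We deduce (a). The right hand side of (\ref{formula}) is a continuous $n$-linear map to $T_*(\cg)$. Hence $\Pi$ is continuous on $T_*(\cg)$, and so is $\widetilde\Pi\colon\cU_*(\cg)\to T_*(\cg)$.

We may assume that there is $y\in\cg\setminus\overline{\{0\}}$. Let $(U_n)_{n\in\N}$ be a sequence of $0$-neighbourhoods in $\cg$, and let $s_n(x)$ be the symmetrization of $x\otimes y^{\otimes n}$. We claim that there are $0$-neighbourhoods $W_{n+1}\sub T^{n+1}_*(\cg)$ with
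\begin{equation}\label{claim}
s_n^{-1}(W_{n+1})\sub U_n.
\end{equation}
For a linear functional $f$ on $\cg$ with $f(y)=1$, define a linear map $\Lambda_f$ by
\[
\Lambda_f(v_0\otimes\cdots\otimes v_n):=f(v_1)\cdots f(v_n)\big((n+1)v_0-nf(v_0)y\big).
\]
It takes $x\otimes y^{\otimes n}$ to $(n+1)x-nf(x)y$, and each of the $n$ tensors with $x$ in another position to $f(x)y$. Thus $\Lambda_f(s_n(x))=x$.

If $*=\pi$, choose $f$ continuous and put $W_{n+1}:=\Lambda_f^{-1}(U_n)$. If $*=\nu$, choose balanced $0$-neighbourhoods $O_r$ with $\sum_r(O_r+O_r)\sub U_n$, and $\ve_r\in\,]0,1]$ with $n\ve_ry\in O_r$. Apply Lemma~\ref{HB} with $Y=\K y$, $\ell(y)=1$ and $j=n+1$. Shrink the resulting sets $N_r$ so that $(n+1)N_r\sub O_r$, and put $W_{n+1}:=\sum_rN_r^{\otimes(n+1)}$. Suppose that $s_n(x)$ is a finite sum $\sum_rv_{r,0}\otimes\cdots\otimes v_{r,n}$ with $v_{r,a}\in N_r$. Then there is $f$ with $f(y)=1$ and $|f(v_{r,a})|\leq\ve_r$ for all $r$ and $a$. The map $\Lambda_f$ takes the $r$-th term into $O_r+O_r$, whence $x\in U_n$. This proves (\ref{claim}).

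Put $W:=\K\oplus\cg\oplus\bigoplus_{n\in\N}W_{n+1}$. There is a $0$-neighbourhood $V\sub\cU_*(\cg)$ with $\widetilde\Pi(VV)\sub W$. Then $U:=V\cap\cg$ is a $0$-neighbourhood in $\cg$. Choose $\delta_n>0$ with $\delta_ny^n\in V$. If $x\in\delta_nU$, then $\widetilde\Pi(xy^n)\in W$. By (\ref{formula}), the component of this element in degree $n+1$ is $s_n(x)$. So $x\in U_n$ by (\ref{claim}), and $\cg$ has the cnp.\qed

A metrizable space has the cnp if and only if it has a bounded $0$-neighbourhood, as one sees by applying the definition to a countable basis of $0$-neighbourhoods. Hence:

\begin{cor}
For a metrizable topological vector space $E$, the tensor algebra $T_\nu(E)$ is a topological algebra if and only if $E$ is locally bounded. For a metrizable locally convex Lie algebra $\cg$, the enveloping algebra $\cU_\pi(\cg)$ is a topological algebra if and only if $\cg$ is normable.\qed
\end{cor}

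For instance, $T_\nu(L^p[0,1])$ is a topological algebra for $0<p<1$, but not for $p=0$.

\section{Proof of Theorem C}
Let $\bV=(V_i)_{i\in\N}$ be a sequence of $0$-neighbourhoods. We call a tuple $(x_1,\ldots,x_n)$ with $n\geq1$ \emph{subordinate} to $\bV$ if $x_a\in V_{i_a}$ for some pairwise distinct indices $i_1,\ldots,i_n$. Products of such tuples are familiar from the theory of topological groups (cf.\ \cite{RaD}), as is the argument for the next lemma.

\begin{la}\label{chain}
For each $0$-neighbourhood $O_0$ in an associative topological algebra, there are $0$-neighbourhoods $O_i$ such that $x_1\cdots x_n\in O_0$ for all tuples $(x_1,\ldots,x_n)$ subordinate to $(O_i)_{i\in\N}$.
\end{la}
\begin{proof}
Choose the $O_i$ recursively with $O_i\cup O_iO_i\cup O_iO_iO_i\sub O_{i-1}$. We show by induction on $n$ that $x_1\cdots x_n\in O_{m-1}$, where $m$ is the least of the indices $i_a$. The partial products to the left and to the right of the factor with index $m$ are empty or, by induction, lie in $O_m$. The assertion follows.
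\end{proof}

\begin{la}\label{reform}
Condition {\rm(c)} of Theorem~{\rm C} is equivalent to:
\begin{itemize}
\item[\rm(c$'$)] For each $0$-neighbourhood $V\sub\cg$, there is a sequence $\bQ$ of $0$-neighbourhoods such that $[x_1,\ldots,x_n]\in V$ for all tuples subordinate to $\bQ$.
\end{itemize}
\end{la}
\begin{proof}
Assume (c), and choose $p$ with $\{p\leq1\}\sub V$. We may suppose that $q_1\leq q_2\leq\cdots$. Put $Q_i:=\{q_i\leq1\}$. If $x_a\in Q_{i_a}$ with distinct indices, let $\sigma(a)$ be the position of $i_a$ in their increasing arrangement. Then $\sigma(a)\leq i_a$, so $q_{\sigma(a)}(x_a)\leq1$ and $[x_1,\ldots,x_n]\in V$.

Conversely, apply (c$'$) to $V=\{p\leq1\}$ and choose continuous seminorms $q_i$ with $\{q_i\leq1\}\sub Q_i$. Then (c) follows by homogeneity in each variable.
\end{proof}

\noindent{\bf Proof of Theorem C.}
The implication (a)$\Rightarrow$(b) is trivial.

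(b)$\Rightarrow$(c$'$). Let $\cg\sub A$ be as in (b). Given $V$, take an absolutely convex $0$-neighbourhood $O_0\sub A$ with $O_0\cap\cg\sub V$. Choose $O_i$ as in Lemma~\ref{chain}, and put $Q_i:=\cg\cap\frac12O_i$. The bracket of an $n$-tuple subordinate to $\bQ$ is a signed sum of $2^{n-1}$ products, each of which lies in $2^{-n}O_0$. Hence it lies in $O_0\cap\cg$.

(c$'$)$\Rightarrow$(a). We first topologize the tensor algebra. Write $T(\cg)=\K\oplus T^+$, where $T^+$ is the part of positive degree. For a sequence $\bV$ of $0$-neighbourhoods in $\cg$, let $W(\bV)\sub T^+$ be the absolutely convex hull of all $x_1\otimes\cdots\otimes x_n$ with $(x_1,\ldots,x_n)$ subordinate to $\bV$. These sets are absorbing in $T^+$, form a filter basis, and satisfy $W(\frac12\bV)\sub\frac12W(\bV)$. So they are a basis of $0$-neighbourhoods for a locally convex topology on $T^+$. Multiplication is continuous, since
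\[
W((V_{2i})_{i\in\N})\cdot W((V_{2i-1})_{i\in\N})\sub W(\bV).
\]
Thus $T(\cg)=\K\oplus T^+$ becomes a locally convex algebra. The inclusion of $\cg$ is continuous, as $V_1\sub W(\bV)$. The projection onto $T^n_\pi(\cg)$ is continuous, as it maps $W(V,V,\ldots)$ into the absolutely convex hull of $V^{\otimes n}$. In particular, $T(\cg)$ is Hausdorff.

We show that $\Pi$ is continuous for this topology, again by looking at least indices. Choose numbers $1\leq C_1\leq C_2\leq\cdots$ such that $C_n\geq1+\sum_\alpha|c_\alpha|$ for the coefficients in (\ref{formula}). Let $\bV$ be given. For each $m$, condition (c$'$) applied to $V_m$ yields a sequence $(Q_{m,i})_{i\in\N}$. Put
\[
Q_i:=C_i^{-1}\bigcap_{m=1}^iQ_{m,i}.
\]
Let $x_a\in Q_{i_a}$ with distinct $i_1,\ldots,i_n$, and apply (\ref{formula}) to the vectors $x_a':=C_{i_a}x_a$. Consider one bracket $L_{\alpha,h}$, and let $m$ be the least index $i_a$ among the variables occurring in it. Each of these variables satisfies $x'_a\in Q_{m,i_a}$, whence $L_{\alpha,h}\in V_m$. For fixed $\alpha$, different brackets have different least indices. Hence $(L_{\alpha,1},\ldots,L_{\alpha,k_\alpha})$ is subordinate to $\bV$. The same holds for the terms of the first sum in (\ref{formula}), whose factors are brackets of length one. Thus
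\[
\Pi(x'_1\otimes\cdots\otimes x_n')\in C_nW(\bV).
\]
Some $i_a$ is at least $n$, so $C_{i_1}\cdots C_{i_n}\geq C_n$ and $\Pi(x_1\otimes\cdots\otimes x_n)\in W(\bV)$. We conclude that $\Pi(W(\bQ))\sub W(\bV)$. As $\Pi$ is the identity on $\K$, it is continuous.

Consequently $J=\ker\Pi$ is closed, and the quotient topology makes $\cU(\cg)$ a Hausdorff locally convex algebra. The inclusion $\cg\to\cU(\cg)$ is continuous, and the component of $\widetilde\Pi$ in degree one is a continuous left inverse. This proves (a).

Finally, let $\phi\colon\cg\to A$ be a continuous homomorphism to an associative locally convex algebra, and $O_0\sub A$ be an absolutely convex $0$-neighbourhood. With $O_i$ as in Lemma~\ref{chain}, the induced homomorphism $T(\cg)\to A$ maps $W((\phi^{-1}(O_i))_{i\in\N})$ into $O_0$. It is therefore continuous, and so is the induced map on $\cU(\cg)$.\qed

\begin{example}\label{arens}
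By H\"older's inequality, the Arens algebra $L^\omega:=\bigcap_{1\leq p<\infty}L^p[0,1]$ is a locally convex algebra. So $\cg:={\mathfrak{gl}}_2(L^\omega)$ satisfies the conditions of Theorem~C. But the $q_i$ cannot be chosen equal. Otherwise, using the matrix units and the formula $[aE_{11},\ldots,aE_{11},E_{12}]=a^nE_{12}$, we would get $\sup_n\|a^n\|_{L^1}^{1/n}<\infty$ for each $a\in L^\omega$. This fails for the unbounded function $a=\log$.
\end{example}

The next example does not even map non-trivially to a Hausdorff algebra which is not locally convex.

\begin{prop}\label{vect}
Let $\Vect(S^1)$ be the Fr\'echet--Lie algebra of smooth vector fields on the circle. Every continuous Lie algebra homomorphism $\phi$ from $\Vect(S^1)$ to a Hausdorff associative topological algebra $A$ is zero.
\end{prop}
\begin{proof}
We may complexify both algebras. The fields $L_m:=-ie^{im\theta}\partial_\theta$, for $m\in{\mathbb Z}$, span a dense subspace and satisfy $[L_k,L_m]=(m-k)L_{k+m}$. Put $a:=\phi(L_0)$ and $x_m:=\phi(L_m)$. We claim that $x_m\to0$ as $m\to\infty$.

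Given a $0$-neighbourhood $W\sub A$, choose a $0$-neighbourhood $V$ with $VVV+VV\sub W$. Since $\phi^{-1}(V)$ contains a $C^{k-1}$-ball for some $k\in\N$, we have $m^{-k}x_m\in V$ for large $m$. Put $n:=k+2$, and choose polynomials $P$ and $Q$ with $(1+t)^nP(t)+t^nQ(t)=1$. From $ax_m=x_m(a+m)$ we get $x_m(1+a/m)^n=m^{-n}a^nx_m$. Substituting $t=a/m$, we obtain
\[
x_m=\frac{a^n}{m}\cdot\frac{x_m}{m^k}\cdot\frac{P(a/m)}{m}+\frac{x_m}{m^k}\cdot\frac{a^nQ(a/m)}{m^2}.
\]
For large $m$, all five factors lie in $V$, and so $x_m\in W$. This proves the claim.

Using $-a$ in place of $a$, we see that also $x_{-m}\to0$. Hence $a=\frac1{2m}[x_{-m},x_m]\to0$, that is, $a=0$. Then $x_m=\frac1m[a,x_m]=0$ for all $m\neq0$, and $\phi=0$ by density.
\end{proof}

\section{Proof of Theorem D}
We work over $\R$; a complex example is obtained by complexification. The construction rests on an identity which splits a central element into two parts. The first part will be invisible to a given seminorm on a module. The second will be made small by averaging.

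\begin{la}\label{ident}
For each $m\geq2$, there are $\ell\in\N$ and real numbers $a_d$ and $b_d$ with the following property. If $\partial,e_0,e_1,\ldots$ are elements of an associative algebra with $[\partial,e_0]=0$ and $[\partial,e_d]=e_{d-1}$ for $d\geq1$, then
\[
e_0=\sum_{d=m}^\ell a_d\,e_d\partial^d+\sum_{d=1}^\ell b_d\,\sigma_d,\qquad\mbox{where }\;\sigma_d:=\sum_{i=0}^d\partial^ie_d\,\partial^{d-i}.
\]
\end{la}
\begin{proof}
Define a linear map on $\R[t]$ by $\binom td\mapsto e_d\partial^d$ for $d\in\N_0$. The Leibniz rule and Vandermonde's identity give
\[
\partial^de_d=\sum_{i=0}^d\binom die_i\partial^i\qquad\mbox{and}\qquad\binom{t+d}d=\sum_{i=0}^d\binom di\binom ti.
\]
So $\binom{t+d}d$ is mapped to $\partial^de_d$. The polynomials $\binom td$ with $d\geq m$ span the ideal generated by $t(t-1)\cdots(t-m+1)$. The polynomials $\binom{t+d}d$ with $d\geq m$ span the ideal generated by $(t+1)\cdots(t+m)$. The two generators are coprime, so the sum of the ideals contains $1$. Hence $e_0$ is a linear combination of the elements $e_d\partial^d$ and $\partial^de_d$ with $d\geq m$, with coefficients depending only on $m$. It remains to substitute $\partial^de_d=e_d\partial^d+\sigma_{d-1}$.
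\end{proof}

For the averaging, we need sets of almost orthogonal unit vectors with equal moments. We use graphs of polynomials over a finite field, as DeVore did for another purpose \cite{DeV}.

\begin{la}\label{design}
Let $D\in\N$, and let $N>D$ be a prime. In some finite-dimensional Euclidean space, there are $N$ pairwise disjoint, non-empty finite sets of unit vectors such that:
\begin{itemize}
\item[\rm(a)] $|\langle s,t\rangle|\leq D/N$ for any two distinct vectors $s,t$ in their union;
\item[\rm(b)] every vector-valued polynomial map of degree at most $D$ has the same mean value on each of the sets.
\end{itemize}
\end{la}
\begin{proof}
For a polynomial $h\in\F_N[X]$ of degree at most $D$, let $s_h\in\R^{\F_N\times\F_N}$ be $N^{-1/2}$ times the indicator function of its graph. Two distinct polynomials agree in at most $D$ points. So the corresponding unit vectors have inner product in $[0,D/N]$, and in particular are distinct. For $c\in\F_N$, let the $c$-th set consist of those $s_h$ for which $X^D$ has coefficient $c$ in $h$. Then (a) holds.

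A monomial of degree at most $D$ in the coordinates of $s_h$ is a function of the values of $h$ at $D$ distinct points. For each $c$, the tuple of these values runs through $\F_N^D$ exactly once, by Lagrange interpolation. This gives (b).
\end{proof}

\noindent{\bf Proof of Theorem D.}
\emph{The Lie algebra.} For $R\in\N$, apply Lemma~\ref{design} with $D_R:=R(R+1)$ and a prime $N_R\geq2D_R^2$. Since $N_R\geq R(R+2)$, we can select distinct sets
\[
S_{R,d,j}\qquad(1\leq d\leq R,\;\;0\leq j\leq R+1)
\]
from those provided. Let $Y_R$ be the span of their union. Part (b) of the lemma applies to polynomial maps on $Y_R$, since these extend to the ambient space by orthogonal projection. Let $Y:=\bigoplus_RY_R$ be the algebraic orthogonal direct sum. It is spanned by the union $S$ of all sets $S_{R,d,j}$.

Let $P$ be the algebra of functions on $Y$ generated by the constants and the functionals $\langle v,\cdot\rangle$ with $v\in Y$. Write $\partial_v$ for the derivative in the direction $v$. Then
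\[
\cg_0:=\{\partial_v+f\colon v\in Y,\,f\in P\},\qquad[\partial_v+f,\partial_w+f']:=\partial_vf'-\partial_wf,
\]
is a metabelian Lie algebra of countable dimension. The constant function $1$ is a central element, which we call $z$. Put $e_d(v):=\langle v,\cdot\rangle^d/d!\in P$. Then $e_0(v)=z$ and
\begin{equation}\label{rel}
[\partial_v,e_d(w)]=\langle v,w\rangle\,e_{d-1}(w)\quad\mbox{for $d\geq1$.}
\end{equation}
For $s\in S_{R,d,j}$, define
\[
g_s:=\partial_s+jR\,e_d(s).
\]

\emph{The topology.} For $k\in\N_0$ and $f\in P$, let $\|f\|_k$ be the supremum of the numbers $|\partial_{v_1}\cdots\partial_{v_i}f(0)|$, for $0\leq i\leq k$ and unit vectors $v_1,\ldots,v_i$. This is a finite seminorm. For a unit vector $s$, we have $\|\partial_sf\|_k\leq\|f\|_{k+1}$ and $\|e_d(s)\|_k\leq1$. Moreover, $\|e_d(s)\|_k=0$ if $d>k$. We claim that
\begin{equation}\label{small}
\|[g_s,g_t]\|_k\leq1\quad\mbox{for all $s,t\in S$ and $k\in\N_0$.}
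\end{equation}
The bracket vanishes if $s=t$, or if $s$ and $t$ lie in different summands $Y_R$. If they are distinct vectors in the same $Y_R$, then (\ref{rel}) and $jR\leq D_R$ give the bound $2D_R|\langle s,t\rangle|\leq2D_R^2/N_R\leq1$.

Since $S$ spans $Y$, we can define seminorms $q_0\leq q_1\leq\cdots$ on $\cg_0$ by
\[
q_k(x):=\inf\Big\{\sum_{s\in S}|c_s|+\|f\|_k\colon\;x=\sum_{s\in S}c_sg_s+f\Big\},
\]
where $f\in P$ and almost all $c_s\in\R$ vanish. If $x=\sum_sc_sg_s+f$ and $x'=\sum_tc_t'g_t+f'$, then
\[
[x,x']=\sum_{s,t}c_sc_t'[g_s,g_t]+\sum_sc_s\partial_sf'-\sum_tc_t'\partial_tf\;\in\;P.
\]
Estimating $\|[x,x']\|_k$ with the help of (\ref{small}) and passing to infima, we obtain
\[
q_k([x,x'])\leq q_{k+1}(x)\,q_{k+1}(x').
\]
Thus the $q_k$ make $\cg_0$ a locally convex Lie algebra. Its Hausdorff completion $\cg$ is a separable, metabelian Fr\'echet--Lie algebra.

The functional $\mu(\partial_v+f):=f(0)$ vanishes on each $g_s$, because $d\geq1$ in the definition of $g_s$. Hence $|\mu|\leq q_0$. As $\mu(z)=1$, the image of $z$ in $\cg$ is non-zero, and it is central.

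\emph{The action of $z$.} Let $M$ be a Hausdorff locally convex topological $\cg$-module. We regard it as a module over $\cU(\cg_0)$; all products below are taken in this algebra. Fix $u\in M$ and a continuous seminorm $p$ on $M$. We show that $p(z.u)=0$.

As the action is continuous, there are $k\in\N_0$ and a continuous seminorm $p'$ on $M$ such that $p(x.w)\leq q_k(x)p'(w)$ for all $x\in\cg_0$ and $w\in M$. Therefore
\begin{equation}\label{null}
p(e_d(s).w)=0\quad\mbox{for all $d>k$, $s\in S$ and $w\in M$.}
\end{equation}
Let $\ell$, $a_d$ and $b_d$ be as in Lemma~\ref{ident} for $m:=k+2$, and put $\sigma_d(v):=\sum_{i=0}^d\partial_v^i\,e_d(v)\,\partial_v^{d-i}$. By (\ref{rel}), the lemma applies to $\partial_s$ and the $e_d(s)$ for each $s\in S$. It gives
\begin{equation}\label{split}
z=\sum_{d=m}^\ell a_d\,e_d(s)\,\partial_s^d+\sum_{d=1}^\ell b_d\,\sigma_d(s).
\end{equation}
Since $q_i(g_s)\leq1$ for all $i$, the set $\{g_s\colon s\in S\}$ is bounded. The multilinear maps $(x_0,\ldots,x_d)\mapsto x_0\cdots x_d.u$ are continuous. Hence there is a constant $C$ such that
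\begin{equation}\label{bound}
p(g_s^{d+1}.u)\leq C\quad\mbox{for all $s\in S$ and $1\leq d\leq\ell$.}
\end{equation}
By Lagrange interpolation, there are $\gamma_0,\ldots,\gamma_{\ell+1}\in\R$ such that $h'(0)=\sum_j\gamma_jh(j)$ for each vector-valued polynomial $h$ of degree at most $\ell+1$.

Now let $R\geq\ell$ and $1\leq d\leq\ell$. Taking $h(t):=(\partial_v+tR\,e_d(v))^{d+1}$, we get
\[
\sigma_d(v)=\frac1R\sum_{j=0}^{\ell+1}\gamma_j\big(\partial_v+jR\,e_d(v)\big)^{d+1}.
\]
Let $\overline\sigma_d$ be the mean value of $\sigma_d(v)$ over $v\in S_{R,1,0}$. The $j$-th term on the right is a polynomial map of $v\in Y_R$ of degree at most $d(d+1)\leq D_R$. By Lemma~\ref{design}\,(b), its mean value can be computed on $S_{R,d,j}$ instead. On that set, $\partial_s+jR\,e_d(s)=g_s$. Thus
\[
\overline\sigma_d=\frac1R\sum_{j=0}^{\ell+1}\frac{\gamma_j}{|S_{R,d,j}|}\sum_{s\in S_{R,d,j}}g_s^{d+1}.
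\]
Average (\ref{split}) over $s\in S_{R,1,0}$ and apply the result to $u$. By (\ref{null}) and (\ref{bound}),
\[
p(z.u)\leq\sum_{d=1}^\ell|b_d|\,p(\overline\sigma_d.u)\leq\frac CR\,\sum_{d=1}^\ell|b_d|\,\sum_{j=0}^{\ell+1}|\gamma_j|.
\]
None of $\ell$, $C$, $b_d$ and $\gamma_j$ depends on $R$. Letting $R\to\infty$, we find that $p(z.u)=0$. As $p$ was arbitrary and $M$ is Hausdorff, $z.u=0$.\qed

\end{document}
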